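\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\e}{e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathsf d}
\newcommand{\mm}{\mathsf m}
\newcommand{\VV}{\mathsf V}
\newcommand{\one}{\mathbf 1}

\title{The joint distribution of digits in linear patterns of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

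\begin{document}

\begin{abstract}
We count the prime values of a system of linear forms of finite complexity under exact digital conditions. For each of the primes, and in each of finitely many pairwise multiplicatively independent bases, the number of occurrences of every nonzero digit is prescribed. The result is a local limit theorem refining the theorem of Green, Tao, and Ziegler.

In particular, we obtain an asymptotic formula for the number of arithmetic progressions of primes, of any length, whose terms are anagrams of each other. We also show that every large odd integer is the sum of three primes having the same binary digit sum.
\end{abstract}

\maketitle

\section{Introduction and main result}

For integers $q\ge2$, $1\le a<q$, and $x\ge0$, let $\dd_{q,a}(x)$ be the number of digits equal to $a$ in the base-$q$ expansion of $x$. The sum of digits is $s_q(x)=\sum_a a\,\dd_{q,a}(x)$. Two integers are \emph{anagrams} in base $q$ if their expansions have the same length and their counts $\dd_{q,a}$ agree. For instance, the primes $1487$, $4817$, $8147$ are decimal anagrams, and they form an arithmetic progression. This paper answers the following question for patterns of finite complexity, in the range of the central limit theorem.
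\begin{equation}\label{eq_question}
\mbox{How often do the members of a linear pattern of primes have prescribed digit counts?}
\end{equation}

For a single prime, the subject goes back to Gelfond~\cite{Gelfond}. He asked for the distribution in residue classes of $s_q(p)$, and for the joint distribution of digit sums in different bases. Mauduit and Rivat~\cite{MR} solved the problem on primes. The corresponding local theorem was proved in~\cite{DMR}, and extended to other digital functions in~\cite{MMR}.

\begin{theorem*}[Drmota, Mauduit, Rivat 2009]
Let $q\ge2$, $\sigma^2=(q^2-1)/12$, and $\varepsilon>0$. Uniformly for $z$ coprime to $q-1$,
\[
\#\{p\le N:s_q(p)=z\}=\frac{q-1}{\varphi(q-1)}\frac{\pi(N)}{\sqrt{2\pi\sigma^2\log_qN}}
\biggl(\exp\biggl(-\frac{(z-\frac{q-1}2\log_qN)^2}{2\sigma^2\log_qN}\biggr)+O\bigl((\log N)^{-1/2+\varepsilon}\bigr)\biggr).
\]
\end{theorem*}

In two bases, Drmota~\cite{Drmota} obtained a local theorem for the integers, and primes were studied by Drmota, Mauduit, and Rivat~\cite{DMR2}. The recent preprint~\cite{Several} deals with primes in several bases.

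We now describe the patterns that we consider. Fix nonzero vectors $v_1,\ldots,v_t\in\Z^d$, no two of which are proportional. Let $\psi_i(n)=v_i\cdot n+b_i$ with $b_i\in\Z$, and let $K\subseteq[-N,N]^d$ be a convex set on which $1\le\psi_i\le N$ for all $i$. Both $K$ and the $b_i$ may vary with $N$. Sums over $n\in K$ run over lattice points, and we put
\[
W(n)=\Lambda(\psi_1(n))\cdots\Lambda(\psi_t(n)).
\]

\begin{theorem*}[Green, Tao, Ziegler~\cite{GT,GT2,GTZ}]
Uniformly in $K$ and the $b_i$, as $N\to\infty$,
\begin{equation}\label{eq_GTZ}
\sum_{n\in K}W(n)=\operatorname{vol}(K)\prod_p\beta_p+o(N^d),\qquad
\beta_p=\frac1{p^d}\sum_{n\in(\Z/p\Z)^d}\prod_{i=1}^t\frac p{p-1}\one_{p\nmid\psi_i(n)}.
\end{equation}
Here $\beta_p=1+O(p^{-2})$. In particular, the sum is $O(N^d)$.
\end{theorem*}

The work closest to ours is that of Menon~\cite{Menon}. He recently established Gowers uniformity for primes with restrictions on their base-$q$ digit sum, and applied it to linear equations. We are not aware of an earlier local theorem for patterns of primes that covers the full vector of digit counts, or more than one base. Our main theorem does both.

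Let $\cB$ be a finite nonempty set of pairwise multiplicatively independent bases, so that no two of them have a common power other than $1$. They need not be coprime. Set
\[
\cA=\{(q,a):q\in\cB,\ 1\le a<q\},\qquad D=|\cA|,\qquad w=\prod_{q\in\cB}(q-1),\qquad M=\operatorname{lcm}\{q-1:q\in\cB\},
\]
and $\dd(x)=(\dd_{q,a}(x))_{(q,a)\in\cA}$. Let $\phi_N$ be the density of the normal law on $\R^{\cA}$ with mean $\mm\log N$ and covariance matrix $\VV\log N$, where
\[
\mm_{q,a}=\frac1{q\log q},\qquad
\VV_{(q,a),(q',a')}=\frac{\one_{q=q'}}{\log q}\Bigl(\frac{\one_{a=a'}}q-\frac1{q^2}\Bigr).
\]
The matrix $\VV$ is positive definite, with determinant $\prod_q q^{-q}(\log q)^{1-q}$. For $x\in\Z$ and $z\in\Z^{\cA}$ we write $x\sim z$ if
\[
x\equiv\sum_a a\,z_{q,a}\pmod{q-1}\qquad\mbox{for all }q\in\cB.
\]
This condition is necessary for $\dd(x)=z$.

\begin{theorem}\label{thm_main}
Uniformly in $K$, the $b_i$, and $z_1,\ldots,z_t\in\Z^{\cA}$, we have
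\[
\sum_{\substack{n\in K\\ \dd(\psi_i(n))=z_i\ (1\le i\le t)}}W(n)
=w^t\prod_{i=1}^t\phi_N(z_i)\sum_{\substack{n\in K\\ \psi_i(n)\sim z_i\ (1\le i\le t)}}W(n)
+O\biggl(\frac{N^d}{(\log N)^{tD/2+1/10}}\biggr).
\]
\end{theorem}

The sum on the right involves only congruences modulo $M$, so it is evaluated by~\eqref{eq_GTZ}. Moreover, $\phi_N(z)\asymp(\log N)^{-D/2}$ when $z$ is within $O(\sqrt{\log N})$ of the mean. Summation over $z_1=\cdots=z_t$ gives the next statement.

\begin{theorem}\label{thm_equal}
Put $\sigma_N=\prod_{q\in\cB}(q-1)\,q^{q/2}(2\pi\log_qN)^{-(q-1)/2}$. Uniformly in $K$ and the $b_i$,
\[
\sum_{\substack{n\in K\\ \dd(\psi_1(n))=\cdots=\dd(\psi_t(n))}}W(n)
=\frac{\sigma_N^{t-1}}{t^{D/2}}\Biggl(\ \sum_{\substack{n\in K\\ \psi_1(n)\equiv\cdots\equiv\psi_t(n)\bmod M}}W(n)+O\biggl(\frac{N^d}{(\log N)^{1/11}}\biggr)\Biggr).
\]
\end{theorem}

We record two special cases.

\begin{corollary}\label{cor_AP}
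Let $q,t\ge2$. There is a constant $C_{q,t}>0$ such that, as $\lambda\to\infty$, the number of increasing $t$-term arithmetic progressions of primes that have $\lambda$ digits and are anagrams of each other in base $q$ is
\[
\bigl(C_{q,t}+o(1)\bigr)\,q^{2\lambda}\lambda^{-t-(t-1)(q-1)/2}.
\]
\end{corollary}

\begin{corollary}\label{cor_goldbach}
Let $\gcd(a,M)=1$. Every sufficiently large odd integer $N\equiv3a\bmod M$ is a sum $p_1+p_2+p_3$ of primes satisfying $\dd(p_1)=\dd(p_2)=\dd(p_3)$.
\end{corollary}

For $\cB=\{2\}$ we have $M=1$, so all large odd integers are covered. For $\cB=\{2,10\}$ the condition reads $N\equiv\pm3\bmod9$, and it is also necessary. Equality of digit counts can be imposed in all bases up to a bound $B$ at once. For this, let $\cB$ consist of the numbers $r^{B!}$, where $2\le r\le B$ is not a perfect power. The counts in base $r^{B!}$ determine those in every base $r^j\le B$.

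The bare existence of long progressions of prime anagrams also follows, by the pigeonhole principle, from the quasipolynomial bound in Szemer\'edi's theorem announced in~\cite{OpenAI}. Such a density argument gives no asymptotic formula. Nor does it apply to distinct vectors $z_i$, or to patterns that are not translation invariant, like the one in Corollary~\ref{cor_goldbach}.

\subsection{Further directions}
Our method does not reach vectors $z_i$ at distance $\asymp\log N$ from the mean. It would be interesting to count patterns of primes whose digit frequencies are prescribed and not uniform. Systems with proportional linear parts, such as $(n,n+2)$, are also outside our scope.

\subsection{Auxiliary results}
As in~\cite{Drmota,DMR}, we derive the local theorem from two estimates for characteristic functions. For $\theta\in\R^{\cA}$ put
\[
g_\theta(x)=\e\bigl(\theta\cdot\dd(x)\bigr),\qquad
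\widehat\phi_N(\theta)=\e(\theta\cdot\mm\log N)\exp\bigl(-2\pi^2\,\theta^{\mathsf T}\VV\theta\,\log N\bigr).
\]
Let $\Gamma\subset(\R/\Z)^{\cA}$ be the group of the $w$ vectors of the form $\gamma_{q,a}=aj_q/(q-1)$ with $j_q\in\Z$. Let $\delta(\theta)$ be the distance from $\theta$ to $\Gamma$ in the maximum norm of the torus. A function $f$ on $\{1,\ldots,N\}$, extended by zero, has the Gowers norms
\[
\|f\|_{U^k}=\biggl(\frac1{N^{k+1}}\sum_{x\in\Z,\ y\in\Z^k}\ \prod_{\omega\in\{0,1\}^k}\cC^{|\omega|}f(x+\omega\cdot y)\biggr)^{1/2^k}\qquad(k\ge2),
\]
where $\cC$ is complex conjugation and $|\omega|=\sum_j\omega_j$.

\begin{proposition}\label{prp_minor}
For every $k\ge2$ there are $c,C>0$ such that, for all $\theta\in\R^{\cA}$,
\[
\|\Lambda g_\theta\|_{U^k}\ll(\log N)^CN^{-c\,\delta(\theta)^2}.
\]
\end{proposition}

\begin{proposition}\label{prp_major}
Let $\eta>0$ be sufficiently small. Let $\chi(n)=\prod_i\chi_i(\psi_i(n))$, where the functions $\chi_i:\Z\to\{0,1\}$ have period $M$. If $|\theta_i|\le(\log N)^{-1/2+\eta}$ for all $i$, then
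\[
\sum_{n\in K}\chi(n)W(n)\prod_{i=1}^tg_{\theta_i}(\psi_i(n))
=\prod_{i=1}^t\widehat\phi_N(\theta_i)\sum_{n\in K}\chi(n)W(n)+O\bigl(N^d(\log N)^{-1/8+3\eta}\bigr).
\]
\end{proposition}

\begin{remark}
For the sum of digits in one base, Proposition~\ref{prp_minor} is a uniformity estimate of the kind studied by Menon~\cite{Menon}, who also treats sums of type~II through dual functions. Our proof removes blocks of digits by repeated use of the Cauchy--Schwarz inequality. This technique is due to Spiegelhofer~\cite{Spiegelhofer}. Drmota and Spiegelhofer~\cite{DS} used it for a local theorem in bases $2$ and $3$, with a similar quadratic dependence on the frequency. In the proof of Proposition~\ref{prp_major} we use Leng's quantitative uniformity theorem~\cite{Leng}, and we separate the bases by Baker's theorem, following~\cite{Drmota}.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec_deduction} derives the theorems and corollaries from the two propositions. Section~\ref{sec_dio} contains the Diophantine input. The propositions are proved in Sections~\ref{sec_minor} and~\ref{sec_major}.

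\begin{notation}
Throughout, $N$ is a large integer and $L=\log N$. We write $\e(x)=\exp(2\pi\mathrm ix)$, $\|x\|$ for the distance to the nearest integer, $|\theta|$ for the maximum norm, and $\E$ for an average. Implied constants, and the positive constants $c$ and $C$, may depend on $\cB$, the $v_i$, $k$, and $\eta$.

A function has \emph{Fourier norm} at most $A$ on a set of integers if it agrees there with a finite sum $\sum_jc_j\e(\beta_jx)$, where $\sum_j|c_j|\le A$. This norm is submultiplicative. The indicator function of an interval modulo $r\ge2$ has Fourier norm $O(\log r)$. Gowers norms are invariant under multiplication by $\e(\beta x)$. This fact and H\"older's inequality give
\begin{equation}\label{eq_norms}
\|fF\|_{U^k}\le A\|f\|_{U^k}\ \mbox{ if $F$ has Fourier norm at most $A$},\qquad
\|f\|_{U^k}^{2^k}\ll\frac1N\sum_{x\le N}|f(x)|^{2^k}.
\end{equation}
\end{notation}

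\section{From Propositions~\ref{prp_minor} and~\ref{prp_major} to Theorems~\ref{thm_main} and~\ref{thm_equal}}\label{sec_deduction}

We need the generalized von Neumann inequality in the following standard form.

\begin{lemma}\label{lem_vN}
Let $k=t+d$ and $1/N\le\varepsilon\le1$. Let $f_1,\ldots,f_t$ be functions on $\{1,\ldots,N\}$ bounded by $1$, and suppose that $\|f_i\|_{U^k}\le\varepsilon$ for some $i$. Then
\[
\sum_{n\in K}\prod_{i=1}^tf_i(\psi_i(n))\ll\varepsilon^{1/(d+1)}N^d.
\]
\end{lemma}

\begin{proof}
We work modulo a prime $N'\in[10N,20N]$. Consider at most $k$ affine forms on $(\Z/N'\Z)^d$ with nonzero, pairwise nonproportional linear parts. The average of a product of $1$-bounded functions of these forms is at most the smallest of their $U^k(\Z/N'\Z)$ norms; see~\cite[Appendix~C]{GT} and~\cite[Section~2]{GW}. For functions supported in $[1,N]$, that norm is comparable to ours.

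Put $\varepsilon'=\varepsilon^{1/(d+1)}$, and convolve $\one_K$ with the uniform distribution on a cube of side $\lceil\varepsilon'N\rceil$. By convexity, this changes $O(\varepsilon'N^d)$ values. By Cauchy--Schwarz and Parseval, the Fourier coefficients of the convolution have absolute sum $O(\varepsilon'^{-d/2})$. Each character is a product of linear phases in the $d$ coordinates. If a coordinate is proportional to some $v_i\cdot n$, we absorb its phase into $f_i$, which preserves the norm. Otherwise we adjoin that coordinate to the system. The sum is therefore $\ll(\varepsilon'+\varepsilon'^{-d/2}\varepsilon)N^d\ll\varepsilon'N^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $\eta>0$ so small that Proposition~\ref{prp_major} applies and $(3+tD)\eta\le1/40$. Put $\vartheta=L^{-1/2+\eta}$. The sum to be evaluated equals
\[
\int_{((\R/\Z)^{\cA})^t}\ \sum_{n\in K}W(n)\prod_{i=1}^tg_{\theta_i}(\psi_i(n))\e(-\theta_i\cdot z_i)\,d\theta_1\cdots d\theta_t.
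\]
If $\delta(\theta_i)>\vartheta$ for some $i$, we apply Lemma~\ref{lem_vN} to the functions $\Lambda g_{\theta_i}/L$. By Proposition~\ref{prp_minor}, the integrand is then $O(N^d\exp(-cL^{2\eta}))$.

Otherwise $\theta_i=\gamma_i+\xi_i$ for all $i$, with unique $\gamma_i\in\Gamma$ and $|\xi_i|\le\vartheta$. Since $s_q(x)\equiv x\bmod(q-1)$, we have
\[
\sum_{\gamma\in\Gamma}g_\gamma(x)\e(-\gamma\cdot z)=w\,\one_{x\sim z}.
\]
We sum over the $\gamma_i$ and apply Proposition~\ref{prp_major} with $\chi_i(x)=\one_{x\sim z_i}$. This part of the integral becomes
\[
w^t\sum_{n\in K}\chi(n)W(n)\prod_{i=1}^t\int_{|\xi|\le\vartheta}\widehat\phi_N(\xi)\e(-\xi\cdot z_i)\,d\xi
+O\bigl(\vartheta^{tD}N^dL^{-1/8+3\eta}\bigr).
\]
Each integral equals $\phi_N(z_i)+O(\exp(-cL^{2\eta}))$. The last error term is $O(N^dL^{-tD/2-1/10})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_equal}]
By Hoeffding's inequality in each base, only $O(N\exp(-c(\log L)^2))$ integers $x\le N$ satisfy $|\dd(x)-L\mm|>\sqrt L\log L$. Each of them is the value of $\psi_1$ at $O(N^{d-1})$ points of $K$, and $W\le L^t$. Their contribution is thus negligible.

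We sum Theorem~\ref{thm_main} over the remaining $O(L^{D/2}(\log L)^D)$ vectors $z=z_1=\cdots=z_t$. The error terms add up to $O(N^dL^{-(t-1)D/2-1/11})$. In the main term, Gaussian decay allows us to extend the sum to all $z$.

Fix $n$. The set of $z$ with $\psi_i(n)\sim z$ for all $i$ is empty unless the $\psi_i(n)$ are congruent modulo $M$. In that case it is a coset of a fixed lattice of index $w$. The sum of $\phi_N^t$ over this coset is
\[
\frac{1+O(L^{-1/2})}w\int_{\R^{\cA}}\phi_N^t
=\frac{1+O(L^{-1/2})}{w\,t^{D/2}}\bigl((2\pi L)^D\det\VV\bigr)^{-(t-1)/2}.
\]
It remains to note that $\sigma_N=w\,((2\pi L)^D\det\VV)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of the corollaries]
In both cases $d=2$, and proper prime powers contribute $O(N^{3/2}L^t)$.

For Corollary~\ref{cor_AP}, take $\cB=\{q\}$, $N=q^\lambda$, and $\psi_i(n)=n_1+(i-1)n_2$. Define $K$ by $n_1\ge N/q$, $n_2\ge1$, and $\psi_t(n)\le N-1$. The congruences in Theorem~\ref{thm_equal} say that $n_2=(q-1)n_2'$. In the variables $n_1,n_2'$ every local factor is positive, as the point $(1,0)$ shows. By~\eqref{eq_GTZ}, the sum on the right of Theorem~\ref{thm_equal} is asymptotic to a positive multiple of $N^2$. Every progression of primes has weight $(1+o(1))L^t$, and the claim follows.

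For Corollary~\ref{cor_goldbach}, take the forms $n_1$, $n_2$, $N-n_1-n_2$ on the triangle where all three are at least $1$. To bound the sum on the right from below, keep only $n_1\equiv n_2\equiv a\bmod M$. The local factors of the resulting system are $(p/(p-1))^3$ for $p\mid M$. For $p\nmid M$ they are $1-(p-1)^{-2}$ if $p\mid N$, and $1+(p-1)^{-3}$ otherwise. Since $N$ is odd, the sum is $\gg N^2$.
\end{proof}

\section{Diophantine lemmas}\label{sec_dio}

The first lemma separates the powers of two bases.

\begin{lemma}\label{lem_sep}
There are $c_0,C_0>0$ with the following property. Let $q\ne q'$ belong to $\cB$, let $a,b\ge0$ and $H\ge3$, and put
\[
\beta=\frac u{q^a}+\frac v{q'^{\,b}},
\]
where $a,b,u,v$ are integers, $0<|u|\le H$, and $|v|\le H$. Then the reduced denominator of $\beta$ is at least $2^{c_0a}H^{-2}$. If $\beta\ne0$, then
\[
|\beta|\ge q^{-a}\exp\bigl(-C_0\log H\log(a+b+2)\bigr).
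\]
\end{lemma}

\begin{proof}
We take $c_0\le1$, so that both claims are clear for $v=0$. Let $v\ne0$. By multiplicative independence, there are two primes at which the valuations of $q$ and $q'$ form a nonsingular $2\times2$ matrix. For one of these primes $p$ we therefore have $|\nu_p(q^a)-\nu_p(q'^{\,b})|\ge c_0a$, if $c_0$ is small enough.

Put $h=\log_2H$. For the first claim we may assume $c_0a>2h$. The $p$-adic valuations of the two summands of $\beta$ are at most $h$, and they differ by at least $c_0a-h>0$. Hence $\nu_p(\beta)\le2h-c_0a$, as required.

Baker's theorem~\cite{BW} states in particular that, for a nonzero rational $\alpha$ of height at most $H$, the number $|\alpha q^aq'^{-b}-1|$ is either zero or at least $\exp(-C_0\log H\log(a+b+2))$. The choice $\alpha=-v/u$ gives the second claim.
\end{proof}

Next we prove a version of Kronecker's theorem in which only one of the two conditions is inhomogeneous. Relations with $u=0$ need not be excluded.

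\begin{lemma}\label{lem_kron}
Let $X,H$ be positive integers, and let $\alpha,\beta\in\R$. Suppose that $\|u\alpha+v\beta\|\ge2X^2/H$ for all integers $u,v$ with $0<|u|\le2X^2$ and $|v|\le2X^2$. Then for each $\xi\in\R$ there is an integer $h$ such that
\[
|h|\le H,\qquad\|h\alpha-\xi\|\le1/X,\qquad\|h\beta\|\le1/X.
\]
\end{lemma}

\begin{proof}
Put $Y=X^2$ and $F(x)=\sum_{|u|<Y}(1-|u|/Y)\e(ux)$. Then $0\le F(x)\le\min(Y,1/(4Y\|x\|^2))$ and $\int_0^1F^2\ge2Y/3$. The function $P=F^2/\int_0^1F^2$ has degree less than $2Y$ and mean $1$. Its Fourier coefficients are nonnegative, with sum $P(0)\le3Y/2$. If $\|x\|>1/X$, then for all $y$
\begin{equation}\label{eq_far}
P(x)P(y)\le\frac{3X^4}{32Y^3}\cdot\frac{3Y}2=\frac9{64}.
\end{equation}
Let $h$ be the difference of two independent uniform elements of $\{1,\ldots,H\}$. Then $0\le\E\e(h\gamma)\le(2H\|\gamma\|)^{-2}$ for real $\gamma$. Expand $\E\,P(h\alpha-\xi)P(h\beta)$ in frequencies $u\alpha+v\beta$. The terms with $u=0$ are nonnegative, and they contribute at least $1$. The other terms contribute at most $(3Y/2)^2/(16X^4)=9/64$ in absolute value. The expectation thus exceeds $9/64$, and~\eqref{eq_far} completes the proof.
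\end{proof}

Fix $q\in\cB$ and a large integer $A\ge30$. Let $Q=q^\kappa$ be large, and put $R=Q^A$. For positive integers $l,l',r$, an \emph{$(l,l',r)$-shift} is an integer $h$ such that
\begin{equation}\label{eq_shift}
|h|\le Q^{5A},\qquad\Bigl\|\frac{lh}R-\frac1{Q^2}\Bigr\|\le Q^{-4},\qquad\Bigl\|\frac{l'h}r\Bigr\|\le Q^{-3}.
\end{equation}
Such an $h$ is nonzero. Adding it to $m$ typically increases one block of base-$q$ digits of $lm$ by $1$, while a block of digits of $l'm$ just below $r$ stays unchanged.

\begin{lemma}\label{lem_shifts}
Let $A$ be sufficiently large in terms of $\cB$. Let $r$ be a power of an element of $\cB$, and let $Y\ge R$.
\begin{enumerate}
\item[(a)] Suppose that $r$ is not a power of $q$ lying strictly between $Q^{A-2}$ and $Q^{A+1}$. Among the integers $l$ coprime to $q$, an $(l,l,r)$-shift exists for all $l\le Q$, and for all but $O(Y/Q)$ of those in $[Y,2Y)$.
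\item[(b)] For each $l'$, an $(l,l',r)$-shift exists for all but $O(Y/Q)$ integers $l\in[Y,2Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_kron} with $X=Q^4$ and $H=Q^{5A}$, an $(l,l',r)$-shift exists if
\begin{equation}\label{eq_norel}
\|ul/R+vl'/r\|\ge R^{-4}\qquad\mbox{whenever }0<|u|\le2Q^8,\ |v|\le2Q^8.
\end{equation}
There are $O(Q^{16})$ such pairs $(u,v)$.

Consider (b). The denominator of $u/R$ lies between $R/(2Q^8)$ and $R$. For fixed $u,v,l'$, the inequality in~\eqref{eq_norel} fails in at most one residue class modulo this denominator. In total we lose $O(YQ^{24}/R)$ values of $l$.

For (a), put $\beta=u/R+v/r$ and distinguish three cases.

If $r>R^2$, then $1/(2R)\le|\beta|\le3Q^8/R$. Hence $\|l\beta\|\ge1/(2R)$ for $1\le l\le Q$. Moreover, each integer is within $R^{-4}$ of at most one multiple of $\beta$. For a given pair $(u,v)$ we therefore lose $O(Y|\beta|+1)=O(YQ^8/R)$ values $l\in[Y,2Y)$.

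If $r\le R^2$ is a power of a base other than $q$, let $\Delta$ be the denominator of $\beta$. For large $A$, Lemma~\ref{lem_sep} gives $Q^{20}\le\Delta\le R^3$. Thus $\|l\beta\|\ge R^{-3}$ unless $\Delta\mid l$. For a given pair $(u,v)$ this excludes no $l\le Q$, and $O(Y/Q^{20})$ values $l<2Y$.

If $r\le R^2$ is a power of $q$, choose $h\in[1,R^2]$ with $lh\equiv Q^{A-2}\bmod R^2$. Then $lh/R\equiv Q^{-2}$ and $lh/r\equiv Q^{A-2}/r$ modulo $1$. By the assumption on $r$, the latter number is an integer or is at most $Q^{-3}$. So~\eqref{eq_shift} holds.
\end{proof}

\section{Proof of Proposition~\ref{prp_minor}}\label{sec_minor}

Put $\delta=\delta(\theta)$, and write $g_\theta=\prod_{q\in\cB}g^{(q)}$, where $g^{(q)}(x)=\e(\sum_a\theta_{q,a}\dd_{q,a}(x))$. The group $\Gamma$ is a product over the bases. We fix a base $q$ whose coordinates attain the distance $\delta$, and set $g=g^{(q)}$. There is a digit $a\in\{1,\ldots,q-1\}$ such that
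\begin{equation}\label{eq_zeta}
\zeta=\frac{g(a+1)}{g(a)g(1)}\qquad\mbox{satisfies}\qquad|\zeta-1|\gg\delta.
\end{equation}
Indeed, suppose that all these quotients are within $\varepsilon$ of $1$. Then $g(a)=g(1)^a+O(\varepsilon)$ for $1\le a\le q$. Since $g(q)=g(1)$, the number $g(1)$ is within $O(\varepsilon)$ of a $(q-1)$th root of unity. It follows that $\delta\ll\varepsilon$.

\subsection{A single block of digits}
Let $Q=q^\kappa$ and $s\ge2$. We call a function of $u\in\{0,\ldots,Q-1\}^s$ \emph{split} if it is a product of functions bounded by $1$, each of which is independent of at least one coordinate $u_j$. Linear phases are split, and so are products of split functions.

The next lemma rests on a Gowers norm estimate for $g$. For estimates of this kind see~\cite{Konieczny,FK,Jelinek}. We include a proof, since we need the dependence on $\delta$.

\begin{lemma}\label{lem_block}
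Put $G(y)=g(y\bmod Q^2)$. For every integer $x$ and every split function $F$,
\[
\E_u\,G(x+u_1+\cdots+u_s)F(u)\ll\kappa\,Q^{-c\delta^2}.
\]
The constants depend only on $q$ and $s$.
\end{lemma}

\begin{proof}
We have $G(y)=g(y\bmod Q)\,g(\lfloor y/Q\rfloor\bmod Q)$. On $[x,x+sQ)$, the second factor is constant on each of at most $s+1$ intervals, so its Fourier norm there is $O(\kappa)$. At the cost of a factor $O(\kappa)$, we may thus replace $G(y)$ by $g(y\bmod Q)$. We then apply the Cauchy--Schwarz inequality once for each coordinate, which removes $F$. The $2^s$th power of the modulus of the average is at most
\[
T=\E_{0\le y,h_1,\ldots,h_s<Q}\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}g\bigl((y+\omega\cdot h)\bmod Q\bigr).
\]

Choose an integer $\rho$ with $q^\rho>s$, and put $\sigma=2\rho+2$. Among the $\kappa$ digit positions, mark $\lfloor\kappa/\sigma\rfloor$ disjoint segments of length $\sigma$. Call a segment \emph{special} if the digits of every $h_j$ in it represent $q^\rho$, and the digits of $y$ in it represent
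\[
q^\rho\bigl(q^\rho-s+a'q^\rho\bigr)\qquad\mbox{with }a'\in\{0,a\}.
\]
The segments are special independently, each with probability $\pi_0=2q^{-\sigma(s+1)}$.

In the addition $y+\omega\cdot h$, the carry $c_\omega$ entering a special segment is at most $s<q^\rho$, and no carry leaves it. The segment contributes to the value of $g$ the factor
\[
g(c_\omega)\,g(q^\rho-s+|\omega|)\,g(a')\quad\mbox{if }|\omega|<s,\qquad\qquad
g(c_\omega)\,g(a'+1)\quad\mbox{if }|\omega|=s.
\]
The product over $\omega$ therefore depends on $a'$ only through $(g(a'+1)/g(a'))^{(-1)^s}$. Changing $a'$ from $0$ to $a$ multiplies it by $\zeta^{(-1)^s}$, whatever the other digits are.

We condition on the set of special segments and on all digits outside them. Since $|1+\zeta|/2\le1-|1-\zeta|^2/8$, we obtain from~\eqref{eq_zeta}
\[
|T|\le\bigl(1-\pi_0+\pi_0|1+\zeta|/2\bigr)^{\lfloor\kappa/\sigma\rfloor}\ll Q^{-c\delta^2}.\qedhere
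\]
\end{proof}

\subsection{Removing the other blocks}
Let $f(x)=L^{-1}\Lambda(x)g_\theta(x)$ if $1\le x\le N$ and $\gcd(x,q)=1$, and let $f(x)=0$ otherwise. Its dual function is
\[
\cD(x)=\frac1{N^k}\sum_{y\in\Z^k}\ \prod_{\omega\in\{0,1\}^k\setminus\{0\}}\cC^{|\omega|}f(x+\omega\cdot y).
\]
It satisfies $|\cD|\le1$ and
\begin{equation}\label{eq_dual}
\|f\|_{U^k}^{2^k}=\frac1{NL}\sum_{\substack{x\le N\\ \gcd(x,q)=1}}\Lambda(x)g_\theta(x)\cD(x).
\end{equation}
Let $s\ge k$ be bounded. Substituting $y_j-x_j$ for $y_j$ gives
\begin{equation}\label{eq_split}
\cD(x+x_1+\cdots+x_s)=\frac1{N^k}\sum_{y\in\Z^k}\prod_{\omega\ne0}\cC^{|\omega|}f\Bigl(x+\omega\cdot y+\sum_{j\le s}(1-\omega_j)x_j\Bigr),
\end{equation}
where $\omega_j=0$ for $j>k$. Every factor on the right omits at least one of the $x_j$. If $x$ and all $x_j$ are $O(N)$, then $y$ may be confined to a fixed set of $O(N^k)$ vectors.

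Fix $A\ge k+2$ as in Lemma~\ref{lem_shifts}. Let $Q$ be a power of $q$ with $\log Q\gg L$ and $Q^{6A}\le N$. For $q'\in\cB$, let $P_{q'}$ be the largest power of $q'$ not exceeding $Q$. For $0\le x\le N$ we have
\begin{equation}\label{eq_blocks}
g_\theta(x)=\prod_{q'\in\cB}\prod_r g^{(q')}\bigl(\lfloor P_{q'}x/r\rfloor\bmod P_{q'}\bigr),
\end{equation}
where $r$ runs through the powers $P_{q'}^j\le P_{q'}N$ with $j\ge1$. We call $r$ the \emph{period} of the factor. There are $O(1)$ factors, and each is defined on all of $\Z$. The two factors in base $q$ with periods $Q^{A-1}$ and $Q^A$ have the product $G(\lfloor x/Q^{A-2}\rfloor)$. We call all other factors \emph{ordinary}.

An integer $l$ is \emph{regular} if an $(l,l,r)$-shift exists for the period $r$ of each ordinary factor. A pair $(l,l')$ is \emph{regular} if $l$ is regular and an $(l,l',r)$-shift exists for the period $r$ of every factor.

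\begin{lemma}\label{lem_elim}
Let $Z\ge Q^{6A}$ and $1\le l,l'\le2N/Z$, and let $I\subseteq[1,Z]$ be an interval of integers.
\begin{enumerate}
\item[(a)] If $l$ is regular and $lm\le N$ on $I$, then for all real $\beta$
\[
\sum_{m\in I}(g_\theta\cD)(lm)\e(\beta m)\ll ZL\,Q^{-c\delta^2}.
\]
\item[(b)] If $(l,l')$ is regular and $lm,l'm\le N$ on $I$, then
\[
\sum_{m\in I}(g_\theta\cD)(lm)\,\overline{(g_\theta\cD)(l'm)}\ll ZL\,Q^{-c\delta^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by counting carries. Let $\alpha$ be real, let $h\ne0$ be an integer, and let $n_0$ be an integer nearest to $\alpha h$. In an interval of length at most $Z$, the identity
\begin{equation}\label{eq_carry}
\lfloor\alpha(m+h)\rfloor=\lfloor\alpha m\rfloor+n_0
\end{equation}
fails for $O(|h|+Z\|\alpha h\|)$ integers $m$. To see this, fix a residue class modulo $|h|$. As $j$ varies, $\alpha(m+jh)-jn_0$ moves monotonically in steps of length $\|\alpha h\|$. A failure occurs only when its integer part changes, which happens $O(1+Z\|\alpha h\|/|h|)$ times.

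Put $y(m)=\lfloor lm/Q^{A-2}\rfloor$. By~\eqref{eq_blocks}, the summand in either part has the form
\[
G(y(m))F_1(m)\cdots F_s(m)\,J(m).
\]
The $F_j$ are the ordinary factors evaluated at $lm$ and, in part (b), also the conjugates of all factors evaluated at $l'm$. Thus $k\le A-2\le s\ll1$. The function $J(m)$ is $\cD(lm)\e(\beta m)$ in part (a), and $\cD(lm)\overline{\cD(l'm)}$ in part (b).

Let $h_j$ be the shift belonging to $F_j$. The number $lh_j/Q^{A-2}$ is within $Q^{-2}$ of an integer congruent to $1$ modulo $Q^2$. Write $F_j$ as a function of $\lfloor Pl^*m/r\rfloor\bmod P$, where $l^*\in\{l,l'\}$ and $P\le Q$. Then $Pl^*h_j/r$ is within $Q^{-2}$ of a multiple of $P$. Since $|h_j|\le ZQ^{-2}$, it follows from~\eqref{eq_carry} that
\begin{equation}\label{eq_step}
y(m+h_j)\equiv y(m)+1\bmod Q^2,\qquad F_j(m+h_j)=F_j(m),
\end{equation}
with $O(ZQ^{-2})$ exceptions in any interval of length $Z$.

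Let $u\in\{0,\ldots,Q-1\}^s$. Replacing $m$ by $m+u\cdot h$ in the summand changes the sum by $O(Q^{5A+1})=O(Z/Q)$. We apply~\eqref{eq_step} $O(Q)$ times. For all but $O(Z/Q)$ integers $m\in I$, the shifted summand is then equal to
\[
G\bigl(y(m)+u_1+\cdots+u_s\bigr)\prod_{j=1}^sF_j\Bigl(m+\sum_{i\ne j}u_ih_i\Bigr)\,J(m+u\cdot h).
\]
Now fix $m$ and average over $u$. The product over $j$ is split. We use~\eqref{eq_split} with $x_j=lu_jh_j$, and in part (b) also with $x_j=l'u_jh_j$; these numbers are $O(N)$. It shows that $J(m+u\cdot h)$ is a linear combination of split functions whose coefficients have absolute sum $O(1)$. By Lemma~\ref{lem_block}, the average is $O(LQ^{-c\delta^2})$. Summation over $m$ proves the lemma.
\end{proof}

\subsection{Sums of type I and type II}
Put $U=N^{1/(20A)}$. We insert Vaughan's identity
\[
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*(\Lambda_{>U}*1)
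\]
into the sum in~\eqref{eq_dual}. Here a subscript restricts the support. The first term contributes $O(UL)$.

In the second and third terms we have $x=lm$ with $l\le U^2$ and $\gcd(l,q)=1$. The coefficient of $l$ is $O(L)$. We remove the factor $\log m$ by partial summation, and note that $\one_{\gcd(m,q)=1}$ has bounded Fourier norm. Choose $Q$ with $U^2\le Q<qU^2$. By Lemma~\ref{lem_shifts}(a), all these $l$ are regular. Also $Z=N/l\ge Q^{6A}$ for large $N$. By Lemma~\ref{lem_elim}(a), the two terms contribute $O(L^CN^{1-c\delta^2})$.

The last term is a bilinear sum with coefficients bounded by $L$, in which both variables exceed $U$ and are coprime to $q$. We split it into $O(L^2)$ dyadic pieces. After interchanging the variables if necessary, a piece $S$ has $l\in[Y,2Y)$ and $m\in[Y',2Y')$, where $U\le Y\le Y'$ and $YY'\le N$. Put $Z=N/Y\ge\sqrt N$. The Cauchy--Schwarz inequality in $m$ gives
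\[
|S|^2\ll L^4Z\sum_{\substack{Y\le l,l'<2Y\\ \gcd(ll',q)=1}}\biggl|\sum_{m\in I(l,l')}(g_\theta\cD)(lm)\,\overline{(g_\theta\cD)(l'm)}\biggr|,
\]
where $I(l,l')\subseteq[1,Z]$ is an interval on which $lm,l'm\le N$. This time we choose $Q$ with $Q^A\le U<(qQ)^A$. Then $Y\ge Q^A$ and $Z\ge Q^{6A}$. By Lemma~\ref{lem_shifts}, only $O(Y^2/Q)$ of the pairs are not regular. We estimate those trivially, and apply Lemma~\ref{lem_elim}(b) to the others. This yields $|S|^2\ll L^5N^2Q^{-c\delta^2}$.

Altogether, $\|f\|_{U^k}\ll L^CN^{-c\delta^2}$. On $[1,N]$, the functions $Lf$ and $\Lambda g_\theta$ differ only at the $O(L)$ powers of primes dividing $q$. By~\eqref{eq_norms}, their difference has norm $O(L^2N^{-1/2^k})$. Proposition~\ref{prp_minor} follows.\qed

\section{Proof of Proposition~\ref{prp_major}}\label{sec_major}

In this section $k=t+d$, $0<\eta\le1/100$, and $\vartheta=L^{-1/2+\eta}$. For any integer $x$, the \emph{digit at the place $q^j$} is $\lfloor x/q^j\rfloor\bmod q$. A \emph{cube of side $S$} is a product of $d$ intervals, each consisting of $S$ consecutive integers.

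\subsection{A model for the primes}
Put $z_0=\exp(L^{1/10})$, and let $P$ be the product of the primes below $z_0$. We use the following result of Leng~\cite[Theorem~6]{Leng}, which depends on the inverse theorem of Leng, Sah, and Sawhney~\cite{LSS}. See also~\cite[Section~4]{MTW}.

\begin{lemma}[Leng]\label{lem_leng}
There is $c_k>0$ such that $\|\Lambda-\widetilde\Lambda\|_{U^k}\ll\exp(-L^{c_k})$, where
\[
\widetilde\Lambda(x)=\frac P{\varphi(P)}\one_{\gcd(x,P)=1}\bigl(1-\widetilde\chi(x)x^{\widetilde\beta-1}\bigr).
\]
Here $\widetilde\chi$ is the exceptional real character of conductor at most $z_0$, and $\widetilde\beta\in(0,1)$ is its Siegel zero. The term containing them is omitted if there is no such character.
\end{lemma}

Note that $0\le\widetilde\Lambda\ll L$ on $[1,N]$. The saving in Lemma~\ref{lem_leng} is large enough to survive a twist by $g_\theta$ when $\theta$ is small.

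\begin{lemma}\label{lem_twist}
If $4\eta<c_k$ and $|\theta|\le\vartheta$, then $\|(\Lambda-\widetilde\Lambda)g_\theta\|_{U^k}\ll\exp(-L^\eta)$.
\end{lemma}

\begin{proof}
Put $X(x)=2\pi\theta\cdot(\dd(x)-L\mm)$. Then $g_\theta$ is a constant multiple of $\exp(\mathrm iX)$. On $[1,N]$, each $\dd_{q,a}$ is a sum of $O(L)$ indicator functions of intervals modulo powers $q^j\le qN$. Hence $X$ has Fourier norm at most $L^2$ for large $N$.

Let $E=\lceil L^{3\eta}\rceil$. The Taylor polynomial $\sum_{j<E}(\mathrm iX)^j/j!$ has Fourier norm at most $3L^{2E}\le\exp(L^{4\eta})$. By~\eqref{eq_norms} and Lemma~\ref{lem_leng}, its contribution is $O(\exp(L^{4\eta}-L^{c_k}))$.

The remainder is at most $|X|^E/E!$. For each base $q$, enlarge $[1,N]$ to an interval $[0,q^\lambda)$ with $q^\lambda\le qN$. On this interval the digits are independent. Hoeffding's inequality in each base, followed by Minkowski's inequality, gives
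\[
\bigl(\E_{x\le N}|X(x)|^b\bigr)^{1/b}\ll\vartheta\sqrt{bL}=L^\eta\sqrt b\qquad(b\ge1).
\]
With $b=2^kE$, the $L^{2^k}$ mean of the remainder is at most $(CL^\eta/\sqrt E)^E\ll\exp(-E)$. The second inequality in~\eqref{eq_norms} finishes the proof.
\end{proof}

From now on $4\eta<c_k$. Put $\widetilde W(n)=\chi(n)\prod_i\widetilde\Lambda(\psi_i(n))$. Each $\chi_i$ has bounded Fourier norm. Using Lemmas~\ref{lem_vN} and~\ref{lem_twist}, we replace the factors $\Lambda$ by $\widetilde\Lambda$ one at a time, and obtain
\begin{equation}\label{eq_model}
\sum_{n\in K}\bigl(\chi(n)W(n)-\widetilde W(n)\bigr)\prod_{i=1}^tg_{\theta_i}(\psi_i(n))\ll\frac{N^d}L.
\end{equation}
The case where all $\theta_i$ vanish, together with~\eqref{eq_GTZ}, shows that
\begin{equation}\label{eq_mass}
\sum_{n\in K}\widetilde W(n)=\sum_{n\in K}\chi(n)W(n)+O(N^d/L)\ll N^d.
\end{equation}

\subsection{A central limit theorem on cubes}
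We use Bernstein's method of long blocks separated by short gaps. Put $\rho=L^{1/8}$ and $J=\lceil L^{1/4}\rceil$. Define $B\asymp L^{3/4}$ by $J(B+3\rho)=L-2L^{1/4}$, and set
\[
\tau_j=L^{1/4}+j(B+3\rho)\qquad(0\le j\le J).
\]
For $j<J$, the $j$th \emph{window} consists of the places, in all bases, whose logarithm lies in $[\tau_j,\tau_j+B)$. Define
\[
Y_j(n)=2\pi\sum_{i=1}^t\sum_{(q,a)\in\cA}(\theta_i)_{q,a}\sum_{q^b\text{ in window }j}\Bigl(\one_{\lfloor\psi_i(n)/q^b\rfloor\equiv a\bmod q}-\frac1q\Bigr),
\qquad\Phi=\exp\Bigl(\mathrm i\sum_{j<J}Y_j\Bigr).
\]
Only $O(L^{3/8})$ places up to $N$ lie outside the windows. Hence, for $n\in K$,
\begin{equation}\label{eq_trunc}
\prod_{i=1}^tg_{\theta_i}(\psi_i(n))=\e\Bigl(L\sum_i\theta_i\cdot\mm\Bigr)\Phi(n)+O\bigl(L^{-1/8+\eta}\bigr).
\end{equation}

High digits are stable under small translations. Let $n$ be uniform in a cube of side $S$, and let $T\ge1$ and $\tau\ge0$. Outside an event of probability
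\begin{equation}\label{eq_stable}
O\bigl(T\exp(-\tau)+T/S\bigr),
\end{equation}
no translation of $n$ by a vector of size at most $T$ changes a digit of any $\psi_i(n)$ at a place $\ge\exp(\tau)$. Indeed, such a change in base $q$ requires $\psi_i(n)$ to be within $O(T)$ of a multiple of the least place $q^b\ge\exp(\tau)$. We count these $n$ along a coordinate on which $\psi_i$ depends.

Put $V=\sum_i\theta_i^{\mathsf T}\VV\theta_i$, so that $0\le V\ll\vartheta^2$.

\begin{lemma}\label{lem_window}
On every cube of side $T_j=\lceil\exp(\tau_j+B+\rho)\rceil$ we have
\[
\E\exp(\mathrm iY_j)=\exp(-2\pi^2BV)+O\bigl(L^{-3/8+3\eta}\bigr).
\]
\end{lemma}

\begin{proof}
We first consider one base $q$. The digits in the window depend only on $n$ modulo a power $q^\lambda\le q\exp(\tau_j+B)$. On our cube, this residue is uniform up to total variation $O(\exp(-\rho))$.

Suppose that it is exactly uniform, and let $i\ne i'$. Choose a nonzero $2\times2$ minor $\Delta$ of $(v_i,v_{i'})$. The pair $(\psi_i(n),\psi_{i'}(n))$ is uniform on a coset of a subgroup of $(\Z/q^\lambda\Z)^2$. This subgroup contains all multiples of $\Delta$, and therefore all multiples of $q^{\lambda_0}$ for some $\lambda_0=O(1)$. So the digits of the two forms at the places $q^b$ with $\lambda_0\le b<\lambda$ are jointly independent and uniform. The same argument applies to a single form. Since $\tau_j\ge L^{1/4}$, this covers all $B/\log q+O(1)$ places of base $q$ in the window.

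Write $Y_j$ as the sum of its $O(1)$ parts belonging to one form and one base. Up to errors $O(L^4\exp(-\rho))$, each part has mean zero and fourth moment $O(\vartheta^4B^2)$, and distinct parts in the same base are uncorrelated. The variances of the parts add up to $4\pi^2BV+O(\vartheta^2)$.

Now let $q\ne q'$, and let $q^{a-1}$ and $q'^{\,b-1}$ be places in the window. We allow $i=i'$. We claim that the points
\begin{equation}\label{eq_points}
\bigl(\psi_i(n)/q^a,\ \psi_{i'}(n)/q'^{\,b}\bigr)\bmod1
\end{equation}
have discrepancy $O(L^{-2})$. Let $(u,u')\ne(0,0)$ be integers of size at most $L^2$. Choose a coordinate in which $uv_i$ or $u'v_{i'}$ is nonzero, and let $\beta$ be that coordinate of $uv_i/q^a+u'v_{i'}/q'^{\,b}$. We have $L^{1/4}\ll a,b\ll L$. Apply Lemma~\ref{lem_sep} with $H\asymp L^2$, interchanging the bases if necessary. Its first part shows that $\beta\ne0$. Its second part gives
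\[
\exp\bigl(-\tau_j-B-C(\log L)^2\bigr)\le|\beta|\le1/2.
\]
The mean of $\e(u\psi_i(n)/q^a+u'\psi_{i'}(n)/q'^{\,b})$ is thus $O(1/(T_j|\beta|))=O(\exp(-\rho/2))$. The Erd\H os--Tur\'an--Koksma inequality~\cite[Theorem~1.21]{DT} proves the claim.

Prescribing the two digits confines the point~\eqref{eq_points} to a box. Two digit indicators in different bases therefore have covariance $O(L^{-2})$. All such pairs contribute $O(\vartheta^2B^2L^{-2})=O(\vartheta^2)$ to the variance of $Y_j$. We have shown that
\[
\E Y_j\ll\exp(-\rho/2),\qquad\E Y_j^2=4\pi^2BV+O(\vartheta^2),\qquad\E|Y_j|^3\ll\vartheta^3B^{3/2}\ll L^{-3/8+3\eta}.
\]
The lemma follows from Taylor's formula, because $(BV)^2\ll L^{-1/2+4\eta}$.
\end{proof}

\begin{lemma}\label{lem_clt}
On every cube of side $S=\lceil N\exp(-L^{1/4})\rceil$ we have
\[
\E\,\Phi=\exp(-2\pi^2LV)+O\bigl(L^{-1/8+3\eta}\bigr).
\]
\end{lemma}

\begin{proof}
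Put $\Phi_j=\exp(\mathrm i(Y_j+\cdots+Y_{J-1}))$, so that $\Phi_0=\Phi$ and $\Phi_J=1$. For $j<J$ we have $S\ge\exp(\tau_{j+1})\gg T_j\exp(2\rho)$. We tile the cube by cubes of side $T_j$, leaving a proportion $O(\exp(-\rho))$ uncovered. By~\eqref{eq_stable}, the function $\Phi_{j+1}$ is constant on all but a proportion $O(\exp(-\rho))$ of the tiles. Applying Lemma~\ref{lem_window} to each remaining tile, we get
\[
\E\,\Phi_j=\exp(-2\pi^2BV)\,\E\,\Phi_{j+1}+O\bigl(L^{-3/8+3\eta}\bigr).
\]
We iterate this $J\ll L^{1/4}$ times. Finally, $JB=L+O(L^{3/8})$ and $VL^{3/8}\ll L^{-1/2}$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prp_major}}
It remains to show that $\widetilde W$ and $\Phi$ are nearly uncorrelated. Tile $\Z^d$ by cubes of the side $S$ in Lemma~\ref{lem_clt}. We keep those cubes that lie in $K$ and on which every $\psi_i$ exceeds $N\exp(-L^{1/4}/2)$. Since $K$ is convex, this omits $O(N^d\exp(-L^{1/4}/2))$ of its lattice points. Their contribution is negligible, because $\widetilde W\ll L^t$.

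Fix a cube that we have kept. On it, each $\psi_i(n)^{\widetilde\beta-1}$ is constant up to $O(\exp(-L^{1/4}/2))$. Put $\Psi=\psi_1\cdots\psi_t$ and $r=\lfloor L^{1/10}\rfloor$, and let $\omega(\ell)$ denote the number of prime factors of $\ell$. The Bonferroni inequalities give
\[
\one_{\gcd(\Psi(n),P)=1}=\sum_{\substack{\ell\mid P\\ \omega(\ell)\le r}}\mu(\ell)\one_{\ell\mid\Psi(n)}
+O\Biggl(\sum_{\substack{\ell\mid P\\ \omega(\ell)=r+1}}\one_{\ell\mid\Psi(n)}\Biggr).
\]
A prime $p$ divides $\Psi(n)$ for a proportion at most $C/p$ of the residues $n\bmod p$. Every $\ell$ above is at most $z_0^{r+1}\le S$. By the Chinese remainder theorem, the mean of the error term over the cube is
\[
\ll\frac1{(r+1)!}\Bigl(\sum_{p<z_0}\frac Cp\Bigr)^{r+1}\ll\exp(-L^{1/10}).
\]
Consequently, on the cube we have
\[
\E\,\Bigl|\widetilde W-\sum_\ell W_\ell\Bigr|\ll1/L.
\]
Here the sum has at most $z_0^r\le\exp(L^{1/5})$ terms. Each $W_\ell$ is $O(L^t)$, and it is periodic in every coordinate with a period $T\le Mz_0^{r+1}=\exp(O(L^{1/5}))$.

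We average over the translations by vectors in $\{0,\ldots,T-1\}^d$. The function $\Phi$ depends only on digits at places $\ge\exp(L^{1/4})$. By~\eqref{eq_stable}, it follows that
\[
\E\,W_\ell\Phi=\E\,W_\ell\cdot\E\,\Phi+O\bigl(\exp(-L^{1/4}/2)\bigr).
\]
Summation over $\ell$ gives $\E\,\widetilde W\Phi=\E\,\widetilde W\cdot\E\,\Phi+O(1/L)$.

We now insert Lemma~\ref{lem_clt} and sum over the cubes. Since $\widetilde W\ge0$, the total error is controlled by~\eqref{eq_mass}, and we obtain
\[
\sum_{n\in K}\widetilde W(n)\Phi(n)=\exp(-2\pi^2LV)\sum_{n\in K}\widetilde W(n)+O\bigl(N^dL^{-1/8+3\eta}\bigr).
\]
Together with~\eqref{eq_model}, \eqref{eq_mass}, and~\eqref{eq_trunc}, this proves Proposition~\ref{prp_major}.\qed

\end{document}
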